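\documentclass{amsproc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\arc}[1]{\gamma_{#1}}
\newcommand{\seg}[1]{\overline{#1}}
\newcommand{\setm}{\smallsetminus}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hN}{\widehat{N}}

\begin{document}

\title[Alternating quadrisecants without general position]
      {Alternating Quadrisecants without General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10}
\keywords{Knots, alternating quadrisecants, essential secants}

\begin{abstract}
Denne proved that every nontrivial tame knot in $\R^3$ has an
alternating quadrisecant, by analyzing the trisecants of generic
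polygons and passing to a limit. We give a short proof which works on
the given knot directly, with no general position, surgery or
approximation. A variant of the proof shows that the quadrisecant can
be chosen to be essential, which was previously known for knots of
finite total curvature.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

A \emph{knot} is an oriented simple closed curve in $\R^3$. It is
\emph{tame} if an ambient isotopy carries it to a polygon, and we call a
nontrivial tame knot a \emph{knotted curve}. No smoothness or
rectifiability is assumed. A quadrisecant consists of four points $a$,
$b$, $c$, $d$ of a knot, lying in this order on a line and in different
components of the intersection of that line with the knot. It is
alternating if the knot, traversed in one of its two directions, visits
them in the order $acbd$.

In 1933, E.~Pannwitz~\cite{Pann} found quadrisecants on generic knotted
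polygons. Generic smooth knots were treated in 1982 by H.R.~Morton and
D.M.Q.~Mond~\cite{MM}, and arbitrary knotted curves in 1994 by
G.~Kuperberg~\cite{Kup}. In 1998, C.~Schmitz~\cite{Schm} came close to
obtaining the alternating order, although his quadrisecants may
degenerate. J.~Cantarella \emph{et al.}~\cite{CKKS} conjectured that
alternating quadrisecants always exist, and a formula of R.~Budney
\emph{et al.}~\cite{BCSS} supplied them for many knot types.
E.~Denne~\cite{Den} proved the conjecture for all knotted curves. Her
survey~\cite{Survey} describes the applications to total curvature,
second hull and ropelength.

Denne's proof has three stages. She first determines the structure of
the set of trisecants of a generic polygon. She then uses surgery on a
singular spanning disk to find an alternating quadrisecant of the
polygon which is \emph{essential}. Finally she approximates the given
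knot by carefully chosen polygons, and shows that essential
quadrisecants cannot collapse in the limit. The shortest account we know
is the sketch by A.~Petrunin and S.~Stadler~\cite[Section~3]{PS}, which
covers only polygons in general position.

Here we prove the full theorem without any of these three stages. We
keep the framework of the earlier proofs. Sweeping out a disk by the rays
which extend a loop of chords goes back to Pannwitz and Schmitz
(see~\cite{PS}). Comparing collinear triples which share their first two
points is the approach of Schmitz and Denne, and the Mayer--Vietoris
argument in Proposition~\ref{prop:two} is Denne's. The idea of ignoring
topologically insignificant trisecants is Kuperberg's.

What is new is the choice of triples to ignore, and the way they are
disposed of. We fix one open tube around the knot, and ignore a
collinear triple $abc$ whenever the segment from $b$ to $c$ stays in the
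tube. The remaining triples form a closed set and cannot degenerate,
however irregular the knot may be. The ignored triples are removed all
at once by starting each ray a little later, at a point which is still
in the tube. As in the earlier proofs, knottedness enters through a
standard consequence of the loop theorem (Theorem~\ref{thm:loop}). Apart
from this we use only elementary algebraic topology.

Section~\ref{sect:secants} contains the definitions.
Section~\ref{sect:long} studies the triples that we keep, and
Section~\ref{sect:main} completes the proof of the Main Theorem.
Section~\ref{sect:essential}, which is not needed for that proof, shows
that every knotted curve has an essential alternating quadrisecant.
Denne~\cite[Section~7]{Den} obtained this for knots of finite total
curvature, and conjectured that essential quadrisecants exist on all
knotted curves.

\section{Secants, Quadrisecants and Tubes}\label{sect:secants}

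Fix a knotted curve $K$. We write $\seg{ab}$ for the closed segment from
$a$ to $b$. For distinct $a,b\in K$, we write $\arc{ab}$ for the closed
arc of $K$ which runs from $a$ to $b$ in the positive direction.

\begin{definition}
An \emph{$n$-secant} of $K$ is an $n$-tuple of points of $K$ which lie
in order on a line $\ell$ and belong to $n$ different components of
$\ell\cap K$. (Equivalently, no two of them lie on a common straight
subarc of $K$.) For $n=2,3,4$ we say \emph{secant}, \emph{trisecant} and
\emph{quadrisecant}. A quadrisecant $abcd$ is \emph{alternating} if its
points have cyclic order $acbd$ for one of the two orientations of $K$.
\end{definition}

\begin{maintheorem}[Denne]
Every knotted curve in $\R^3$ has an alternating quadrisecant.
\end{maintheorem}

We recognize alternating quadrisecants as follows (compare~\cite{Den}).

\begin{lemma}\label{lem:alt}
Let $a$, $b$, $c$, $d$ be distinct points of $K$ lying in this order on
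a line. Suppose that one of $c$, $d$ lies on $\arc{ab}$ and the other on
$\arc{ba}$, and that $\seg{bc}\not\subset K$. Then $abcd$ is an
alternating quadrisecant.
\end{lemma}

\begin{proof}
The pairs $\{a,b\}$ and $\{c,d\}$ separate each other on $K$, so the
cyclic order is $acbd$ or its reverse. If $\seg{ab}$ were contained in
$K$, it would equal $\arc{ab}$ or $\arc{ba}$. It would then contain $c$
or $d$, contrary to the order along the line. In the same way
$\seg{cd}\not\subset K$. As also $\seg{bc}\not\subset K$, the four
points lie in different components of the intersection of the line
with~$K$.
\end{proof}

Since $K$ is tame, there is a homeomorphism $h$ of $\R^3$ for which
$h(K)$ is a polygon. Let $N$ be the preimage under $h$ of the interior
of a regular neighborhood of $h(K)$. Then $N$ is an open solid torus
with core $K$, which we call the \emph{tube}. It is fixed from now on,
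and we put
\[
  \delta=\operatorname{dist}(K,\R^3\setm N)>0 .
\]
The one fact about knots that we need is the following consequence of
the loop theorem of C.D.~Papakyriakopoulos.

\begin{theorem}[{\cite[Theorem~11.2]{Lick}, \cite[Section~4B]{Rolf}}]
\label{thm:loop}
For a knotted curve $K$, inclusion induces an injection
$\pi_1(N\setm K)\to\pi_1(\R^3\setm K)$. \qed
\end{theorem}

The usual statement is that the boundary torus of the exterior of a
nontrivial polygonal knot in $S^3$ is $\pi_1$-injective. This gives the
form above, because $h(N\setm K)$ deformation retracts to the boundary
of a smaller regular neighborhood of $h(K)$, and $S^3\setm h(K)$
deformation retracts to the corresponding exterior.

\section{The Set of Long Triples}\label{sect:long}

Let $S=\{ab\in K^2 : a\neq b\}$, an open annulus. Pairs on a common
straight subarc of $K$ are allowed. The \emph{ray} of $ab\in S$ is the
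set $\{b+s(b-a): s\geq 0\}$; it starts at $b$ and points away from $a$.

\begin{definition}
A triple $abc\in S\times K$ is \emph{long} if $c$ lies on the ray of
$ab$ and $\seg{bc}\not\subset N$. The set of long triples is denoted
by $\cL$.
\end{definition}

\begin{lemma}\label{lem:closed}
The set $\cL$ is closed in $S\times K$. The three points of a long
triple $abc$ are distinct, and $|b-c|\geq\delta$.
\end{lemma}

\begin{proof}
The point $c$ is on the ray of $ab$ exactly when $|a-b|+|b-c|=|a-c|$,
which is a closed condition. So is the condition that the compact
segment $\seg{bc}$ meet the closed set $\R^3\setm N$. The second
condition gives $|b-c|\geq\delta$, and then the first gives $c\neq a$.
\end{proof}

For the Main Theorem, the next proposition is needed only with
$\cT=\cL$.

\begin{proposition}\label{prop:two}
Let $\cT$ be a closed subset of $\cL$, and let $T\subset S$ be its image
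under the projection $abc\mapsto ab$. Then at least one of the following
holds.
\begin{enumerate}
\item There are triples $abc, abd\in\cT$ with $c\in\arc{ab}$ and
$d\in\arc{ba}$.
\item There is a loop $t\mapsto (a(t),b(t))$ in $S\setm T$ for which
$b\colon S^1\to K$ has nonzero degree.
\end{enumerate}
\end{proposition}

\begin{proof}
Divide $\cT$ into the triples $abc$ with $c\in\arc{ab}$ and those with
$c\in\arc{ba}$, and let $T^-$ and $T^+$ be the respective projections of
these two parts to $S$. The cyclic order of three distinct points of $K$
is locally constant, so both parts are closed in $\cT$, and hence in
$S\times K$. Since $K$ is compact, $T^-$ and $T^+$ are closed in $S$.
Suppose that (1) fails. Then $T^-\cap T^+=\emptyset$, so the open sets
$U=S\setm T^-$ and $V=S\setm T^+$ cover $S$. Their intersection is
$S\setm T$.

Parametrize $K$ by an orientation-preserving homeomorphism
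$k\colon\R/\Z\to K$. Choose $\eta\in(0,\frac12)$ so that every arc
$k([t,t+\eta])$ has diameter less than $\delta$. The loops
\[
  \alpha_u(t)=\bigl(k(t-u),\,k(t)\bigr),\qquad 0<u<1,
\]
are all homotopic in $S$. At each point $ab$ of $\alpha_\eta$ the arc
$\arc{ab}$ has diameter less than $\delta$, so by
Lemma~\ref{lem:closed} it contains no $c$ with $abc$ long. Thus
$\alpha_\eta$ lies in $U$. Along $\alpha_{1-\eta}$ the same is true of
$\arc{ba}$, so $\alpha_{1-\eta}$ lies in $V$.

In the exact Mayer--Vietoris sequence
\[
  H_1(S\setm T)\longrightarrow H_1(U)\oplus H_1(V)
  \longrightarrow H_1(S),
\]
where the second map takes the difference of the two images, the pair
$([\alpha_\eta],[\alpha_{1-\eta}])$ maps to zero. Hence some class in
$H_1(S\setm T)$ has image $[\alpha_\eta]$ in $H_1(S)$. The projection
$ab\mapsto b$ sends this class to a generator of $H_1(K)$. The class is
a finite sum of classes of loops in $S\setm T$, and at least one of
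these loops must project with nonzero degree. This is (2).
\end{proof}

\section{Main Result}\label{sect:main}

\begin{theorem}[Main Theorem]\label{thm:main}
Every knotted curve $K$ has an alternating quadrisecant $abcd$.
Moreover, it can be chosen so that $\seg{bc}$ leaves the tube $N$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:two} with $\cT=\cL$. In case (1), the points
$a$, $b$, $c$, $d$ are distinct, and both $c$ and $d$ lie on the ray of
$ab$. Exchange their names if necessary so that $c$ is the nearer to
$b$. Since $\seg{bc}\not\subset N$, Lemma~\ref{lem:alt} shows that
$abcd$ is the required quadrisecant.

It remains to rule out case (2). Suppose that $(a(t),b(t))$ is such a
loop, and parametrize its rays by
\[
  \rho_t(s)=b(t)+s\bigl(b(t)-a(t)\bigr),\qquad t\in S^1,\quad s\geq0 .
\]
Let $B$ be a closed round ball containing $K$. As $|b(t)-a(t)|$ has a
positive minimum, there is an $R>0$ such that $\rho_t(s)\notin B$ for
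all $t$ and all $s\geq R$.

Call a number $s\geq0$ \emph{good} for $t$ if
\[
  \rho_t([0,s])\subset N
  \qquad\text{and}\qquad
  \rho_t([s,\infty))\cap K=\emptyset .
\]
We make three observations.
\begin{itemize}
\item Each $t$ has a good number. Indeed, let $c=\rho_t(s_0)$ be the
last point of $K$ on the ray, possibly $b(t)$ itself. The triple
$a(t)b(t)c$ is not long, so $\rho_t([0,s_0])\subset N$. Since $N$ is
open, every $s$ slightly greater than $s_0$ is good.
\item The numbers good for $t$ form an interval, since the first
condition persists when $s$ decreases and the second when $s$ increases.
\item A number $s$ which is good for $t$ is good for all $t'$ near $t$.
This is because the two conditions ask that the compact intervals
$[0,s]$ and $[s,s+R]$ be mapped into the open sets $N$ and
$\R^3\setm K$.
\end{itemize}
We can therefore cover $S^1$ by finitely many open sets $O_i$ and choose
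numbers $s_i$ with $s_i$ good for every $t\in O_i$. Let $\{\varphi_i\}$
be a partition of unity subordinate to this cover. Then
$s(t)=\sum_i\varphi_i(t)s_i$ is continuous. It is good for $t$, being a
convex combination of numbers good for $t$.

Now consider the loop
\[
  q(t)=\rho_t\bigl(s(t)\bigr),
\]
which lies in $N\setm K$. Sliding it backward along the rays gives a
homotopy in $N$ from $q$ to $b$. Since $b$ has nonzero degree on the
core of $N$, the loop $q$ is not contractible in $N$, and hence not in
$N\setm K$.

Sliding it forward, through the loops $\rho_t(s(t)+r)$ for
$0\leq r\leq R$, gives a homotopy in $\R^3\setm K$ from $q$ to a loop in
the simply connected set $\R^3\setm B$. Thus $q$ is contractible in
$\R^3\setm K$. This contradicts Theorem~\ref{thm:loop}.
\end{proof}

\section{Essential Alternating Quadrisecants}\label{sect:essential}

The proof of the Main Theorem is complete. We now strengthen it by
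replacing the tube with a larger space. The following notion is due to
Kuperberg~\cite{Kup}, and we use it in the form given
in~\cite{Den,DDS}. Write $X=\R^3\setm K$.

\begin{definition}
Let $bc$ be a secant, let $\gamma$ be one of $\arc{bc}$ and $\arc{cb}$,
and let $\beta$ be a simple arc from $b$ to $c$ which meets $K$ only at
its ends. The pair $(\gamma,\beta)$ is \emph{inessential} if some
continuous map of a closed disk to $\R^3$ takes the boundary
homeomorphically onto $\gamma\cup\beta$ and takes the interior into $X$.
Otherwise the pair is \emph{essential}. The secant $bc$ is
\emph{essential} if, for each of the two choices of $\gamma$, there are
tame arcs $\beta$ arbitrarily $C^0$-close to $\seg{bc}$ with
$(\gamma,\beta)$ essential. An alternating quadrisecant $abcd$ is
\emph{essential} if the secant $bc$ is.
\end{definition}

We use a standard tool, the covering associated with the peripheral
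subgroup. Let $p\colon Y\to X$ be the connected covering which
corresponds to the subgroup $\pi_1(N\setm K)$ of $\pi_1(X)$. The
inclusion of $N\setm K$ in $X$ lifts to a section
$j\colon N\setm K\to Y$. By Theorem~\ref{thm:loop} and the choice of
$Y$, the map $j$ induces an isomorphism of fundamental groups. As for
any section of a covering, its image is open and closed in
$p^{-1}(N\setm K)$.

Let $M$ be the space obtained by gluing a copy $\hN$ of $N$ to $Y$ along
$j$. Both $\hN$ and $Y$ are open in $M$, and $p$ extends to a local
homeomorphism $p\colon M\to\R^3$ which maps $\hN$ identically onto $N$.
It has the following properties.
\begin{itemize}
\item[(M1)] Each point of $K$ has exactly one preimage, and this lies in
$\hN$. The set $p^{-1}(N)$ is the disjoint union of $\hN$ and an open
set $W$.
\item[(M2)] Inclusion induces an isomorphism $\pi_1(\hN)\to\pi_1(M)$.
This follows from van Kampen's theorem, since
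$\pi_1(\hN\cap Y)\to\pi_1(Y)$ is an isomorphism.
\item[(M3)] The space $M$ is Hausdorff. Indeed, two distinct points
either have different images under $p$, or both lie in the open
Hausdorff subspace $Y$.
\end{itemize}

We say that a path $\sigma$ in $\R^3$ \emph{lifts} if
$\sigma=p\circ\tilde\sigma$ for a path $\tilde\sigma$ in $M$. Every path
in $N$ lifts. By (M1) and (M3), a path starting on $K$ has at most one
lift. We regard $\seg{bc}$ as the linear path from $b$ to $c$.

\begin{lemma}\label{lem:open}
Among the paths $[0,1]\to\R^3$ which start on $K$, those that lift form
an open set in the uniform topology. On this set the endpoint of the
lift depends continuously on the path.
\end{lemma}

\begin{proof}
Let $\tilde\sigma$ be a lift of $\sigma$. Choose $0=u_0<\dots<u_n=1$ and
open sets $G_i\subset M$, on each of which $p$ is injective, with
$\tilde\sigma([u_{i-1},u_i])\subset G_i$. Any path $\tau$ close enough
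to $\sigma$ satisfies $\tau([u_{i-1},u_i])\subset p(G_i)$ for
$1\leq i\leq n$, and $\tau(u_i)\in p(G_i\cap G_{i+1})$ for $1\leq i<n$.
The paths $(p|_{G_i})^{-1}\circ\tau|_{[u_{i-1},u_i]}$ then fit together
into a lift of $\tau$, which ends at $(p|_{G_n})^{-1}(\tau(1))$.
\end{proof}

\begin{lemma}\label{lem:first}
Let $ab\in S$, and suppose that some initial segment of the ray of $ab$
does not lift. Then there is a first point $c$ on the ray for which
$\seg{bc}$ does not lift. This point lies on $K$, the triple $abc$ is
long, and $bc$ is an essential secant.
\end{lemma}

\begin{proof}
There is a first such point by Lemma~\ref{lem:open}, and
$\seg{bc}\not\subset N$ because paths in $N$ lift. Let
$\sigma\colon[0,1]\to\R^3$ be the linear path from $b$ to $c$. Then
$\sigma|_{[0,u]}$ lifts for every $u<1$. If $c$ were in $X$, we could
choose $u<1$ with $\sigma([u,1])\subset X$ and complete the lift in the
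covering $Y$. Hence $c\in K$. It follows that $abc$ is long and that
$bc$ is a secant.

Fix $u\in(0,1)$ with $\sigma([u,1])\subset N$. The lift of
$\sigma|_{[0,u]}$ ends in $W$, since otherwise we could complete it in
$\hN$. Let $\beta$ be any path from $b$ to $c$ which is sufficiently
close to $\sigma$. Then $\beta([u,1])\subset N$, and by
Lemma~\ref{lem:open} the path $\beta|_{[0,u]}$ has a lift ending in $W$.
A lift of all of $\beta$ would therefore pass from $W$ at time $u$ to
$\hN$ at time $1$ without leaving $p^{-1}(N)$. By (M1) this is
impossible, so $\beta$ does not lift.

Arbitrarily close to $\sigma$ there are tame simple arcs from $b$ to $c$
which meet $K$ only at their ends. To get one, approximate
$h\circ\sigma$ by a polygonal path with the same ends and with generic
interior vertices, and apply $h^{-1}$. It is thus enough to show that
$\beta$ lifts whenever $(\gamma,\beta)$ is inessential.

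Represent the disk in the definition by a map $f$ from the square
$D=[0,1]^2$ which takes the bottom side $I$ onto $\gamma$ and the other
three sides onto $\beta$. Then $f^{-1}(K)=I$. Choose a strip
$E=[0,1]\times[0,\epsilon)$ with $f(E)\subset N$, and lift $f|_E$ to
$\hN$. The set $D\setm I$ is simply connected and is mapped into $X$, so
$f|_{D\setm I}$ has a lift to $Y$ which agrees with the first lift at
one point of $E\setm I$. As $E\setm I$ is connected, the two lifts agree
on all of it. Together they lift $f$, and hence $\beta$.
\end{proof}

\begin{theorem}\label{thm:essential}
Every knotted curve in $\R^3$ has an essential alternating quadrisecant.
\end{theorem}

\begin{proof}
Let $\cT$ be the set of long triples $abc$ for which $\seg{bc}$ does not
lift. It is closed in $\cL$ by Lemma~\ref{lem:open}, so
Proposition~\ref{prop:two} applies.

Suppose that case (2) holds, and define $\rho_t$, $B$ and $R$ as in the
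proof of Theorem~\ref{thm:main}. Since the loop avoids $T$,
Lemma~\ref{lem:first} shows that every initial segment $\rho_t|_{[0,s]}$
lifts. Let $F(t,s)\in M$ be the endpoint of its lift. By
Lemma~\ref{lem:open}, $F$ is continuous on $S^1\times[0,R]$. The loop
$F(\cdot,0)$ is the copy of $b$ in $\hN$, so by (M2) it is not
contractible in $M$. The loop $F(\cdot,R)$ lies in $Y$, and its
projection lies outside $B$ and so is contractible in $X$. Coverings are
$\pi_1$-injective, so $F(\cdot,R)$ is contractible in $Y$. This is a
contradiction, because the two loops are homotopic in $M$.

Hence case (1) holds: there is a pair $ab$ such that each of $\arc{ab}$
and $\arc{ba}$ contains a point $x$ with $abx\in\cT$. Let $c$ be the
point on the ray of $ab$ given by Lemma~\ref{lem:first}. It lies on just
one of the two arcs. Choose $d$ on the other arc with $abd\in\cT$. Since
$\seg{bd}$ does not lift and $d\neq c$, the point $d$ comes after $c$ on
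the ray. By Lemma~\ref{lem:alt}, $abcd$ is an alternating quadrisecant,
and by Lemma~\ref{lem:first} it is essential.
\end{proof}

\end{document}
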